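\documentclass[12pt,a4paper]{article}
\usepackage{amssymb, amsthm, amsmath, mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\empha}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{\textbf{Reduction to Rank Four for Quadratic Forms over Fraction Fields of Two-dimensional Henselian Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Consider an excellent henselian local domain of dimension 2 in which 2 is a unit, and call its fraction field $K$. For a finite residue field, Y.~Hu proved that quadratic forms of rank 5 over $K$ obey the local-global principle for isotropy, and that all forms of rank $\ge 9$ are isotropic. We deduce both theorems from the local-global principle for quaternion algebras by one elementary argument. Using weak approximation and the Chinese remainder theorem, we find in any locally isotropic form two planes such that, over each completion, at least one of them is hyperbolic. The argument gives the local-global principle in every rank $\ge 3$ and for every residue field.
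\end{abstract}

\section{Introduction}\label{sec1}

In the proof of the Hasse--Minkowski theorem, the arithmetic is concentrated in ranks 3 and 4, where isotropy is governed by quaternion algebras. Larger ranks are then handled by approximation. For function fields of two-dimensional schemes the low ranks can again be treated through the Brauer group, but the larger ranks have required much heavier methods. We show here that approximation is enough in the henselian case as well.

Throughout, $R$ is an excellent henselian local domain of dimension 2 with $2\in R^*$. We write $K$ for its fraction field and $k$ for its residue field. A \emph{regular proper model} is a regular integral scheme that is proper and birational over $\Spec R$. The points of codimension 1 on all such models define a set $\Omega_R$ of discrete valuations of $K$. Our purpose is to give a short proof of the next two statements.

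\begin{thm}\label{thmLG}
A quadratic form of rank $\ge 3$ over $K$ is isotropic as soon as it is isotropic over the completion $K_v$ for each $v\in\Omega_R$.
\end{thm}

\begin{thm}\label{thmU}
If $k$ is finite, then all quadratic forms of rank $\ge 9$ over $K$ are isotropic.
\end{thm}

Thm.~\ref{thmU}, and Thm.~\ref{thmLG} for rank 5 and finite $k$, are the main theorems of Hu's paper \cite[Theorems~1.1 and 1.2]{Hu13}, where ranks 6, 7 and 8 were left open. His proofs combine Saltman's analysis of the ramification of division algebras, Saito's two-dimensional class field theory, and the work of Parimala and Suresh on $H^3$. Ranks 3 and 4 had been settled earlier, by Colliot-Th\'el\`ene--Ojanguren--Parimala (\cite[Thm.~3.1]{CTOP}) for $k$ finite or separably closed, and in \cite[Thm.~1.1]{Hu12} in general.

The other known route to the larger ranks is field patching, first applied to curves over complete discretely valued fields (\cite{HHK09}, \cite{CTPS}). By refining it, Harbater--Hartmann--Krashen (\cite[Coro.~4.7]{HHK15}) obtained the principle in all ranks $\ge 3$, with respect to all discrete valuations, for a class of rings that includes the complete $R$ which are regular or equicharacteristic. Becher--Grimm--Gupta (\cite{BGG}) have recently reduced the set of valuations needed in that theorem.

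\

None of these methods for the larger ranks is used below. They are replaced by the following statement, in which $\Omega(K/R)\supseteq\Omega_R$ is the set of all discrete valuations of $K$ that are nonnegative on $R$.

\begin{thm}\label{thmFour}
Let $\phi$ be a nonsingular quadratic form on $K^n$, $n\ge 4$, which is isotropic over $K_v$ for each $v\in\Omega_R$. Then $K^n$ has a subspace $W$ of dimension $4$ such that $\phi|_W$ is isotropic over $K_v$ for each $v\in\Omega(K/R)$.
\end{thm}

The subspace is built from two planes. The first is chosen by weak approximation along finitely many curves on a model. It can fail to be hyperbolic only at valuations lying over finitely many closed points. For exactly those valuations, a congruence modulo a high power of the maximal ideal of the point implies a congruence modulo a high power of the equation of the curves. So the Chinese remainder theorem supplies a second plane that takes care of them all.

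Once Thm.~\ref{thmFour} is proved, the only arithmetic input is the case of quaternion algebras. For finite $k$, this is just the vanishing of the Brauer group of a regular proper model, established in \cite{CTOP}.

Besides the Hasse--Minkowski argument, the proof has the following antecedents. The double use of Springer's theorem in Lemma~\ref{lemmaLocal} comes from the proof of \cite[Thm.~3.1]{CTPS}; see also \cite[$\S$2]{BGG}. Archita and Becher (\cite[$\S$4]{AB}) add up subspaces, each isotropic on an open set of valuations, in order to pass from infinite to finite dimension; their compactness argument gives no bound on the dimension. The use of two objects to cover all valuations of a surface recalls Saltman's splitting of ramification by two radicals (\cite[Thm.~2.1]{Salt97}).

\

Section~\ref{sec2} collects the known facts that we need. Section~\ref{sec3} constructs the two planes and proves Thm.~\ref{thmFour}. Theorems~\ref{thmLG} and \ref{thmU} are deduced in section~\ref{sec4}. The following conventions are in force everywhere.

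\

$\bullet$ We assume that $R$ is normal. Passing to the normalization preserves the hypotheses on $R$, leaves $K$, $\Omega_R$ and $\Omega(K/R)$ unchanged, and replaces $k$ by a finite extension.

$\bullet$ The maximal ideal of a local ring $A$ is $\fm_A$. A local ring $V$ \emph{dominates} $A$ if $A\subseteq V$ and $\fm_A\subseteq\fm_V$.

$\bullet$ A discrete valuation $v$ has value group $\mathbb{Z}$, ring $\mathcal{O}_v$ and residue field $\kappa(v)$. A \emph{valuation ring} may have any rank.

$\bullet$ A \emph{surface} is a noetherian separated integral scheme of dimension 2. An \emph{snc divisor} on a regular surface is a reduced divisor with simple normal crossings.

\section{Some preliminaries}\label{sec2}

\subsection{Quaternion algebras and forms of rank 4}

\begin{thm}[{\cite{CTOP}, \cite{Hu12}}]\label{thmQuat}
A quaternion algebra over $K$ that splits over $K_v$ for each $v\in\Omega_R$ is split.
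\end{thm}

For finite $k$ the reason is as follows. The class of the algebra is unramified in codimension 1 on a regular proper model $X$, so it lies in $\Br(X)$ by purity (\cite[Coro.~2.2 and Prop.~2.3]{GB2}), and $\Br(X)=0$ by \cite[Corollaries~1.10 and 1.11]{CTOP}. Only this case is needed for the two theorems of \cite{Hu13}. For arbitrary $k$, the statement is the rank 3 case of \cite[Thm.~1.1]{Hu12}.

We repeat the standard passage to rank 4 from those papers.

\begin{coro}\label{coroRank4}
A form $\psi$ of rank $4$ over $K$ that is isotropic over $K_v$ for each $v\in\Omega(K/R)$ is isotropic.
\end{coro}
\begin{proof}
Singular forms are isotropic, so after scaling we may take $\psi=\langle 1,-a,-b,abd\rangle$ with $a,b,d\in K^*$. Over $L=K(\sqrt{d})$ this is the norm form of the quaternion algebra $(a,b)$. The integral closure $R'$ of $R$ in $L$ is finite over $R$ and satisfies the same hypotheses as $R$. Each $w\in\Omega_{R'}$ lies over some $v\in\Omega(K/R)$, so $\psi$ is isotropic over $L_w$. By Thm.~\ref{thmQuat} for $R'$, the form $\psi_L$ is isotropic.

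If $\psi$ were anisotropic, we would have $L\neq K$ and $\psi\cong c\langle 1,-d\rangle\bot\psi'$ for some $c\in K^*$ (\cite[Chap.~VII, Thm.~3.1]{Lam}). The binary form $\psi'$ would have determinant $-1$ and so be isotropic, a contradiction.
\end{proof}

\subsection{Valuations}

Let $A$ be a henselian discrete valuation ring with uniformizer $\pi$ and $2\in A^*$, and let $\phi_0,\phi_1$ be diagonal forms with coefficients in $A^*$. \empha{Springer's theorem} says that $\phi_0\bot\pi\phi_1$ is isotropic over $\Frac(A)$ if and only if $\phi_0$ or $\phi_1$ is isotropic over $A/\pi$ (cf. \cite[Chap.~VI, Prop.~1.9]{Lam}; the proof uses only Hensel's lemma).

\begin{lemma}\label{lemmaVal}
Let $v\in\Omega(K/R)$.

$(\mathrm{i})$ If $\mathcal{O}_v$ does not dominate $R$, then $\kappa(v)=\Frac(B)$ for a henselian discrete valuation ring $B$ with $B/\fm_B$ finite over $k$.

$(\mathrm{ii})$ In all cases there is a valuation ring $V$ of $K$, dominating $R$, such that every element of $1+\fm_V$ is a square in $K_v$.
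\end{lemma}
\begin{proof}
If $\mathcal{O}_v$ dominates $R$, take $V=\mathcal{O}_v$ and apply Hensel's lemma.

Otherwise the center of $v$ on $R$ is a prime $\fp$ of height 1, so $\mathcal{O}_v=R_{\fp}$ and $\kappa(v)=\Frac(R/\fp)$. The normalization $B$ of $R/\fp$ is finite over $R/\fp$ by excellence. A domain that is finite over a henselian local ring is local and henselian, and this gives (i). Let $V\subseteq\mathcal{O}_v$ be the inverse image of $B\subseteq\kappa(v)$. It is a valuation ring of $K$ whose maximal ideal is the inverse image of $\fm_B$, so it dominates $R$. By Hensel's lemma for $B$, an element of $1+\fm_V$ reduces to a nonzero square in $\kappa(v)$. It is therefore a square in $K_v$.
\end{proof}

\section{Locally hyperbolic planes over surfaces}\label{sec3}

Let $X$ be a regular surface, projective over a ring in which 2 is invertible, and let $F$ be its function field. We fix a form $\phi=\langle a_1,\dotsc,a_n\rangle$ with $a_i\in F^*$, and an snc divisor $D$ on $X$ containing all zeros and poles of the $a_i$. Each irreducible component $C$ of $D$ defines a discrete valuation $v_C$ and a completion $F_C$. We assume that
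\begin{equation}\label{eqHyp}
\phi\ \text{ is isotropic over }F_C\text{ for each component }C\text{ of }D.
\end{equation}

For $e,f\in F^n$ write $\phi(e,f)=\sum a_ie_if_i$, so that $\phi(e)=\phi(e,e)$. When $\phi(e,f)\neq 0$, put
\[
\delta(e,f):=\frac{\phi(e)\,\phi(f)}{\phi(e,f)^2}\,.
\]
This quantity does not change when $\phi$ is multiplied by a nonzero scalar. The Gram determinant of $e$ and $f$ is
\begin{equation}\label{eqGram}
\phi(e)\phi(f)-\phi(e,f)^2=-\phi(e,f)^2\,\bigl(1-\delta(e,f)\bigr)\,.
\end{equation}
Hence $e$ and $f$ span a hyperbolic plane over any extension of $F$ in which $1-\delta(e,f)$ is a nonzero square.

\begin{defn}\label{defnGood}
The pair $(e,f)$ is \empha{good} at a local subring $V$ of $F$ if $\phi(e,f)\neq 0$ and $\delta(e,f)\in\fm_V$.
\end{defn}

\subsection{Good pairs at a closed point}

\begin{lemma}\label{lemmaLocal}
Let $x\in D$ have codimension $2$ in $X$, let $A=\mathscr{O}_{X,x}$, and let $t\in\fm_A$ be a local equation of $D$. There are vectors $e_x,f_x\in A^n$ and an integer $N\ge 1$ with the following property. If a local subring $V$ of $F$ dominates $A$, and if $e,f\in V^n$ satisfy
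\[
e\equiv e_x\,,\quad f\equiv f_x\pmod{t^NV}\,,
\]
then $(e,f)$ is good at $V$.
\end{lemma}
\begin{proof}
Choose regular parameters $\pi,\rho$ of $A$ with $t=\pi$ or $t=\pi\rho$, and let $C$ be the component of $D$ given by $\pi=0$. Since $A$ is factorial, after multiplying $\phi$ by a power of $t$ we have
\[
a_i=u_i\,\pi^{r_i}\rho^{s_i}\,,\qquad u_i\in A^*,\quad r_i,s_i\ge 0\,,
\]
where all $s_i$ are 0 if $t=\pi$. Sort the indices into four classes by the parities of $r_i$ and $s_i$. Then
\[
\phi\cong(\phi_{00}\bot\rho\,\phi_{01})\,\bot\,\pi(\phi_{10}\bot\rho\,\phi_{11})\,,
\]
where each of the four forms is $\langle u_i\rangle_{i\in I}$ for one class $I$. By \eqref{eqHyp} and Springer's theorem, one of the two forms in parentheses is isotropic over $\Frac(A/\pi)$, and so over the $\rho$-adic completion of that field. By Springer's theorem again, there is a class $I$ for which $\langle u_i\rangle_{i\in I}$ is isotropic over $A/\fm_A$. Thus we can find $y_i\in A$ $(i\in I)$ and $j\in I$ with
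\[
\sum_{i\in I}u_iy_i^2\in\fm_A\qquad\text{and}\qquad y_j=1\,.
\]

Let $r=\max_{i\in I}r_i$, $s=\max_{i\in I}s_i$ and $c=\pi^r\rho^s$. For $i\in I$, the element $z_i=\pi^{(r-r_i)/2}\rho^{(s-s_i)/2}$ of $A$ satisfies $a_iz_i^2=cu_i$. With $\varepsilon_1,\dotsc,\varepsilon_n$ the standard basis, put
\[
e_x=\sum_{i\in I}y_iz_i\varepsilon_i\,,\qquad f_x=z_j\varepsilon_j\,.
\]
Then $\phi(e_x)\in c\,\fm_A$ and $\phi(f_x)=\phi(e_x,f_x)=cu_j$.

Take $N=1+\max(r,s)$, so that $t^N\in c\,\fm_A$. Replacing $(e_x,f_x)$ by $(e,f)$ changes the three values above by elements of $t^NV\subseteq c\,\fm_V$. So $\phi(e)\in c\,\fm_V$, while $\phi(f)$ and $\phi(e,f)$ lie in $c\,V^*$. It follows that $\delta(e,f)\in\fm_V$.
\end{proof}

\subsection{Construction of two planes}

\begin{prop}\label{propTwo}
There are two pairs $(e,f)$ and $(e',f')$ of vectors in $F^n$ such that, at every valuation ring $V$ of $F$ dominating $\mathscr{O}_{X,x}$ for some $x\in D$, at least one of the two is good.
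\end{prop}
\begin{proof}
\emph{The first pair.} For a component $C$ of $D$, the conditions $\phi(e,f)\neq 0$ and $v_C(\delta(e,f))>0$ define an open subset of $F_C^n\times F_C^n$. It is nonempty by \eqref{eqHyp}: take a nonzero isotropic vector and any vector not orthogonal to it. By weak approximation for the finitely many $v_C$, there are $e,f\in F^n$ such that $\delta:=\delta(e,f)$ is defined and vanishes along every component of $D$. If $\delta=0$, this pair is good everywhere and we are done. Assume $\delta\neq 0$.

Let $S$ be the intersection of $D$ with the divisor of poles of $\delta$. These two divisors have no common component, so $S$ is a finite set of closed points of codimension 2. At a point $x\in D\setminus S$, the function $\delta$ is regular and vanishes. Hence $(e,f)$ is good at every $V$ that dominates the local ring of such a point.

\emph{The second pair.} For $x\in S$, let $t_x$ be a local equation of $D$, and let $e_x,f_x,N_x$ be given by Lemma~\ref{lemmaLocal}. In the factorial ring $\mathscr{O}_{X,x}$ write
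\[
\delta=g_x/h_x\qquad\text{with }g_x,\,h_x\text{ coprime.}
\]
Since $\delta$ vanishes along $D$ and $t_x$ is squarefree, $t_x$ divides $g_x$. The ideal $J_x=(g_x,h_x)$ lies in no prime of height 1, so it contains a power of the maximal ideal. The same is then true of $J_x^{N_x}$. As $X$ is projective, $S$ is contained in an affine open subset. The Chinese remainder theorem on this open subset gives vectors $e',f'\in F^n$, regular at the points of $S$, with
\begin{equation}\label{eqCRT}
e'\equiv e_x\,,\quad f'\equiv f_x\pmod{J_x^{N_x}}\qquad\text{for all }x\in S\,.
\end{equation}

Now let $V$ dominate $\mathscr{O}_{X,x}$ with $x\in S$, and suppose that $(e,f)$ is not good at $V$, that is, $\delta\notin\fm_V$. Because $V$ is a valuation ring, $h_x/g_x=\delta^{-1}$ belongs to $V$. Therefore
\[
J_x\subseteq g_xV\subseteq t_xV\,.
\]
So the congruences \eqref{eqCRT} hold modulo $t_x^{N_x}V$, and $(e',f')$ is good at $V$ by Lemma~\ref{lemmaLocal}.
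\end{proof}

\begin{proof}[Proof of Thm.~$\ref{thmFour}$]
Write $\phi=\langle a_1,\dotsc,a_n\rangle$ and pick a nonzero $a_0\in\fm_R$. By resolution of singularities for excellent surfaces and for curves embedded in them (\cite{Lip78}, \cite[p.193]{Lip75}), there are a regular proper model $X$, projective over $R$, and an snc divisor $D$ on $X$ containing the zeros and poles of $a_0,a_1,\dotsc,a_n$. The components of $D$ define valuations in $\Omega_R$, so \eqref{eqHyp} holds. Let $W\subseteq K^n$ be a subspace of dimension 4 containing the vectors $e,f,e',f'$ of Prop.~\ref{propTwo}.

Given $v\in\Omega(K/R)$, choose $V$ as in Lemma~\ref{lemmaVal} (ii). By properness, $V$ dominates $\mathscr{O}_{X,x}$ for some $x\in X$, and $x\in D$ since $a_0\in\fm_V$. So one of the two pairs is good at $V$. For that pair, $1-\delta$ lies in $1+\fm_V$ and is thus a nonzero square in $K_v$. By \eqref{eqGram}, the pair spans a hyperbolic plane in $W\otimes_KK_v$.
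\end{proof}

\section{The local-global principle and the $u$-invariant}\label{sec4}

\begin{proof}[Proof of Thm.~$\ref{thmLG}$]
We may assume that the form $\phi$ is nonsingular. In rank 3 it is similar to some $\langle 1,-a,-b\rangle$, which is isotropic exactly when the algebra $(a,b)$ splits, so Thm.~\ref{thmQuat} applies. In rank $\ge 4$, take $W$ as in Thm.~\ref{thmFour}. Then $\phi|_W$ is isotropic by Coro.~\ref{coroRank4}, and hence so is $\phi$.
\end{proof}

\begin{proof}[Proof of Thm.~$\ref{thmU}$]
Let $v\in\Omega_R$. We claim that forms of rank $\ge 5$ over $\kappa(v)$ are isotropic. If $\mathcal{O}_v$ dominates $R$, then $v$ comes from a curve in the closed fiber of a model. In that case $\kappa(v)$ has transcendence degree 1 over the finite field $k$, so it is a $C_2$ field. Otherwise the claim follows from Lemma~\ref{lemmaVal} (i) and Springer's theorem, since ternary forms over finite fields are isotropic.

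A nonsingular form of rank $\ge 9$ over $K$ has a residue form of rank $\ge 5$ at $v$. By Springer's theorem it is isotropic over $K_v$. As $v$ was arbitrary, Thm.~\ref{thmLG} completes the proof.
\end{proof}

\begin{remark}
By Albert's theorem, a biquaternion algebra $(a,b)\otimes(c,d)$ fails to be a division algebra exactly when $\langle a,b,-ab,-c,-d,cd\rangle$ is isotropic. So Thm.~\ref{thmLG} in rank 6 shows that a biquaternion algebra over $K$ has index $\le 2$ if it has index $\le 2$ over each $K_v$, $v\in\Omega_R$. This is the case of the cyclicity theorem \cite[Thm.~1.3]{Hu13} on which the original proof in rank 5 depends. The general cyclicity theorem is neither used nor reproved here.
\end{remark}

\begin{remark}
The same argument proves the theorem of Parimala and Suresh (\cite{PS10}) that forms of rank $\ge 9$ are isotropic over the function field $F$ of a curve over a $p$-adic field, $p\neq 2$. Replace $R$ by the ring of integers $A$ of the $p$-adic field, take for $X$ a regular projective model of $F$ over $A$, and let $a_0=p$. The components of $D$ have global function fields or $p$-adic fields as their function fields, so \eqref{eqHyp} holds in rank $\ge 9$. Lemma~\ref{lemmaVal} remains valid, because $\kappa(v)$ is a $p$-adic field whenever $\mathcal{O}_v$ contains $A$ without dominating it. Finally, Thm.~\ref{thmQuat} and Coro.~\ref{coroRank4} hold for the same reason as before: the regular projective models over $A$ of $F$ and of its quadratic extensions have trivial Brauer group (\cite[Corollaries~1.10 and 1.11]{CTOP}).
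\end{remark}

\end{document}
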